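\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Ccal}{\mathcal{C}}
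\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Nilpotent cone in the Mukai system for arbitrary rank and genus]{The nilpotent cone in the Mukai system\\ for arbitrary rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
In every rank and genus, the components of the nilpotent cone in the Mukai system have linearly independent cohomology classes, and their degrees solve a unitriangular linear system with explicit right-hand side. We determine this system for the components that parametrize sheaves on the double curve. In rank two this gives closed formulae for all degrees in every genus.
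\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a complex K3 surface with an ample class $H$ of square $2g-2\geq2$, and let $C\in|H|$ be a smooth curve. Choose coprime integers $n\geq1$ and $s$, and put
\[ v=(0,nH,s),\qquad h=g-1,\qquad d=n^2h+1.\]
We assume that $v$ is primitive and $H$ is $v$-generic, which is automatic if $\Pic(S)=\Z H$. The moduli space $M=M_S(v)$ of stable sheaves is then a projective hyperk\"ahler manifold of dimension $2d$. The support map $f\colon M\to|nH|$ is a Lagrangian fibration, the \emph{Mukai system}. Our subject is its fiber $N=f^{-1}(nC)$, the \emph{nilpotent cone}.

Donagi, Ein and Lazarsfeld \cite{DEL} degenerated $f$ to the Hitchin system of $C$, and $N$ to Laumon's cone of nilpotent Higgs bundles \cite{La}. The components of the latter were classified by Bozec \cite{Bo}. Their multiplicities are known in rank two \cite{Th,Hi}, and Hausel and Hitchin \cite{HH} computed them for the very stable components in all ranks. On the K3 side, Bai and Fang \cite{BF} showed that $N$ is nowhere reduced if $n\geq2$ and $H$ is primitive.

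Degrees and cohomology classes were studied by Hellmann \cite{He} for $n=g=2$. She computed the degrees and multiplicities of the two components, proved that their classes are linearly independent and span an isotropic plane, and found their projections to $S^5H^2(M,\Q)$. Outside this case, the only degree we know of in the literature is that of the component of vector bundles on $C$, which is given by Witten's volume formula \cite{Wi}.

In this note $n$ and $g$ are arbitrary. Let $F$ be a smooth fiber of $f$ and $u$ an ample class. For a component $Z$ of $N$, the ratio
\[\vol(Z)=\deg_uZ/\deg_uF\]
does not depend on $u$ (Lemma \ref{H2}). The class $u_1$ used in \cite{He} has $\deg_{u_1}F=(2hn)^d\,d!$.

The equation of $C$ acts on each $\Ecal\in N$ by a nilpotent map $\theta\colon\Ecal(-C)\to\Ecal$. We record its Jordan type as a multiset $\lambda=\{(n_1,\xi_1),\dots,(n_\ell,\xi_\ell)\}$ of vectors in $\Z_{>0}\times\Z$ with sum $(n,s)$, see Section \ref{types}. The components $N_\lambda$ of $N$ are indexed by a partially ordered set $(\Lambda,\prec)$ of such types. Put $n_{ij}=\min(n_i,n_j)$ and
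\begin{equation}\label{gamma}
\gamma_j=\Big(n_j,\ \xi_j+h\sum_{i<j}n_{ij}-h\sum_{i>j}n_{ij}\Big).
\end{equation}
Take smooth curves $C_1,\dots,C_\ell\in|H|$ whose union is nodal. Let $J_\lambda\subset M$ be the closure of the set of stable sheaves having a filtration whose $j$-th quotient is a vector bundle on $C_j$ with $(\rk,\chi)=\gamma_j$.

The types with $\theta^2=0$ are $\{(n-a,s-\xi),(a,\xi)\}$ with $0\leq a\leq n/2$. We abbreviate them to $(a,\xi)$, where $2\xi\leq s$ if $2a=n$, and where $(0,0)$ stands for $\{(n,s)\}$. Let $Q$ be the Quot scheme of subsheaves of rank $r'$ and degree $e$ in a general coherent sheaf on $C$ of rank $r$ and Euler characteristic $\chi$. It is smooth, and we set $q(r,\chi;r',e)=\int_Qc_{\rm top}(\Omega_Q)$. Finally, we write $\ee(y)=\exp(2\pi\sqrt{-1}\,y)$.

\begin{theo}\label{Thm1}
Let $\lambda\in\Lambda$.
\begin{enumerate}[\rm (i)]
\item There are integers $c_{\lambda\mu}\geq0$ such that
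$[J_\lambda]=[N_\lambda]+\sum_{\mu\succ\lambda}c_{\lambda\mu}[N_\mu]$ in $H^{2d}(M,\Z)$.
\item Split $\{1,\dots,n\}$ into blocks $\mathsf B_1,\dots,\mathsf B_\ell$ of sizes $n_1,\dots,n_\ell$. Then
\[
\vol(J_\lambda)=\prod_i\frac{(-1)^{(n_i-1)\xi_i}}{n_i!}\sum_w\int_{\R^{\ell-1}}
\frac{\prod_{i<j}\big(2\sin\pi(t_i-t_j)\big)^{2hn_{ij}}}{\prod_{\alpha<\beta}\big(2\pi(x_\alpha-x_\beta)\big)^{2h}}\,
\ee\Big(\frac sn\sum_\alpha x_\alpha-\sum_i\xi_it_i\Big)\,dt.
\]
Here $t_\ell=0$, and $x_\alpha=t_i+w_\alpha$ for $\alpha\in\mathsf B_i$. The sum is over those $w\in\Z^n$ whose entries in each block are pairwise distinct and begin with $0$.
\item If $\lambda=(a,\xi)$ with $a\geq1$, then
\[ [J_{a,\xi}]=\sum_{(b,\eta)\in\Lambda,\ b\leq a}q(n-2b,\,s-2\eta;\ a-b,\,\xi-\eta)\,[N_{b,\eta}].\]
\end{enumerate}
\end{theo}

Parts (ii) and (iii) determine the degree of every component on which $\theta^2=0$. For example, if $n\geq3$, then Lemma \ref{quot} gives
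\[\vol(N_{1,\xi})=\vol(J_{1,\xi})-n^g\binom{2h}{s-n\xi+h}\vol(N_{0,0}).\]
For components with $\theta^2\neq0$ we do not evaluate the integers $c_{\lambda\mu}$. There we obtain the explicit bound $\vol(N_\lambda)\leq\vol(J_\lambda)$, but no closed formula.

In rank two the answer is complete. The components are the moduli space $N_0$ of stable bundles on $C$ and $N_1,\dots,N_{g-1}$, where for a general $\Ecal\in N_k$ the torsion of $\Ecal|_C$ has length $m_k=2g-2k-1$. Let $\pk(r,j)$ be the number of permutations $\sigma$ of $\{1,\dots,r\}$ with exactly $j$ left peaks. A left peak is an index $1\leq i<r$ with $\sigma(i-1)<\sigma(i)>\sigma(i+1)$, where $\sigma(0)=0$.

\begin{theo}\label{Thm2}
Let $n=2$ and put $b_g=(2^{2g-2}-2)|B_{2g-2}|/(2g-2)!$, where $B_i$ is the $i$-th Bernoulli number. Then $\vol(N_0)=2^{1-2g}b_g$ and
\[\vol(N_k)=\frac1{2^{m_k}}\left(\frac{\pk(2g-3,k-1)}{(2g-3)!}-\binom{g-1}{m_k}b_g\right)\qquad(1\leq k\leq g-1).\]
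The multiplicities are $\mult_NN_0=2^{3g-3}$ and $\mult_NN_k=2^{m_k}$.
\end{theo}

The new part is the formula for $\vol(N_k)$. The multiplicities are the same as in the Hitchin system. For $g=2$ the volumes are $\frac1{48}$ and $\frac5{12}$, and multiplying by $\deg_{u_1}F=2^{10}\cdot5!$ recovers the degrees $5\cdot2^9$ and $5^2\cdot2^{11}$ of \cite[Theorem 1.1]{He}. For $g=3$ the volumes are $\frac7{11520}$, $\frac1{48}$ and $\frac{143}{360}$.

Our last result extends \cite[Theorem 1.2]{He} to all ranks and genera.

\begin{theo}\label{Thm3}
The classes $[N_\lambda]\in H^{2d}(M,\Q)$, $\lambda\in\Lambda$, are linearly independent, and the intersection pairing vanishes on their span. Moreover,
\[ [N_\lambda]=\vol(N_\lambda)\,[F]+\beta_\lambda\qquad\text{with}\quad\beta_\lambda\in(S^dH^2(M,\Q))^\perp,\]
and up to a scalar the only linear relation among the $\beta_\lambda$ is $\sum_\lambda\mult_N(N_\lambda)\,\beta_\lambda=0$.
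\end{theo}

Section \ref{mukai} sets up the classes that we integrate. In Section \ref{cone} we find the components of $N$ and study how components of nearby fibers specialize to them. In Section \ref{degrees} we resolve $J_\lambda$ by generalized parabolic bundles and compute its degree from the Verlinde formula. Section \ref{ranktwo} treats rank two. Section \ref{classes} proves Theorem \ref{Thm3}, using the degeneration of \cite{DEL} and the $P=W$ theorem.

We work over $\C$. A stack of stable sheaves is a $\mathbb G_m$-gerbe over its moduli space. We pass freely between the two, which shifts dimensions by one.

\section{The Mukai system}\label{mukai}
Let $\Ecal$ be the universal sheaf and $\pi$ the projection along $S$. For a general curve $C'\in|H|$, the perfect complex $\Vcal=R\pi_*(\Ecal\otimes^L\Ocal_{C'})$ has rank $2hn$. We put
\[\Lcal=(\det R\pi_*\Ecal)^{-1}\otimes(\det\Vcal)^{s/2hn},\qquad\Theta=c_1(\Lcal),\qquad\kappa=\ch(\Vcal)\exp\big(-c_1(\Vcal)/2hn\big).\]
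The line bundle $\Lcal^{2hn}$ and the rational classes $\Theta$ and $\kappa$ do not change when $\Ecal$ is twisted by a line bundle from the base, so they descend to $M$. The restriction of $\Theta$ to $F$ is the class of a theta divisor. Hence $\int_F\Theta^d=d!$.

\begin{lem}\label{git}
Let $D\in|nH|$ meet $C'$ in finitely many points. Consider a flat family of sheaves on $D$ with Mukai vector $v$ over a quasi-compact stack. Then some positive power of $\Lcal$ has finitely many sections with no common zero on the stable locus. Moreover, $\Theta$ is ample on $f^{-1}(D)$.
\end{lem}
\begin{proof}
Let $p(m)=2hnm+s$. Choose $m'\gg m\gg0$ such that all members of the family are $m$-regular and Simpson's construction of $M$ applies \cite[\S4.3]{HL}. The invariant sections on the Quot scheme have no common zero at a stable sheaf. They induce sections of powers of
\[\det(\pi_*\Ecal(m'))^{p(m)}\otimes\det(\pi_*\Ecal(m))^{-p(m')},\]
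and this line bundle is ample on $M$. As $D\cap C'$ is finite, $\det\pi_*\Ecal(m)\cong\det R\pi_*\Ecal\otimes(\det\Vcal)^m$. So on our family the line bundle above is $\Lcal^{2hn(m'-m)}$.
\end{proof}

\begin{lem}\label{H2}
For every $x\in H^2(M,\Q)$ and every $d$-dimensional cycle $Z$ on $N$, we have $\int_Zx^d=\frac1{d!}\int_Z\Theta^d\cdot\int_Fx^d$. In particular, $\vol(Z)=\frac1{d!}\int_Z\Theta^d$.
\end{lem}
\begin{proof}
The Mukai homomorphism $v^\perp\to H^2(M,\Q)$ is an isomorphism \cite{Yo}, where $v^\perp\subset H^*(S,\Q)$. The universal sheaf on $N\times S$ is set-theoretically supported on $N\times C$. So the restriction to $N$ of the image of $y\in v^\perp$ depends only on $y|_C\in H^0(C)\oplus H^2(C)$. The condition $y\perp v$ is a non-trivial linear condition on $y|_C$. Hence $H^2(M,\Q)\to H^2(N,\Q)$ has rank one, and $x|_N=c\,\Theta|_N$ for some $c\in\Q$. Since $[F]=[N]$, we get $\int_Fx^d=c^d\,d!$.
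\end{proof}

We use $\frac1{d!}\int_Z\Theta^d$ as the definition of $\vol(Z)$ for cycles in other fibers.

\section{The nilpotent cone}\label{cone}
Sections \ref{types} and \ref{ext} adapt the Jordan stratification of \cite{Bo} to a K3 surface. For rank two see \cite{DEL,He}, and for sheaves on ribbons see \cite{SV}. Everything in these two sections also holds for the zero section $C\subset T^*C$.

\subsection{Pointwise description}\label{types}
For $\Ecal\in N$, let $\ker\theta^j\subset\Ecal$ be the subsheaf killed by the $j$-th power of the equation of $C$. Let $G_1,\dots,G_\ell$ be the non-zero quotients $G_j=\ker\theta^j/\ker\theta^{j-1}$. The map $\theta$ induces injections $G_{j+1}(-C)\to G_j$, so the $G_j$ are vector bundles on $C$ of non-increasing ranks $n_j$. Define $\xi_j$ by requiring that $(\rk,\chi)(G_j)=\gamma_j$ as in \eqref{gamma}. Then $\sum\xi_j=s$. If $n_j=n_{j+1}$, then $\xi_j-\xi_{j+1}=\chi(G_j)-\chi(G_{j+1}(-C))\geq0$. Thus the list of the $(n_j,\xi_j)$ is lexicographically non-increasing, and it can be recovered from the underlying multiset. This multiset is the \emph{type} of $\Ecal$.

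Let $\Lambda$ be the set of types that occur in $N$. We write $\mu\succeq\lambda$ if, for every $j$, the pair (multiplicity along $C$, Euler characteristic) of $\ker\theta^j$ is lexicographically at least as large for $\mu$ as for $\lambda$.

\subsection{Extension spaces}\label{ext}
We use two families of surfaces $\Scal\to T$ over a smooth connected pointed curve $(T,0)$. Each contains families of curves $\Ccal_1,\dots,\Ccal_\ell$ that are all equal to $C$ over $0$.
\begin{enumerate}[\rm (A)]
\item $\Scal=S\times T$. Here $T$ maps to the space of $\ell$-tuples of smooth curves in $|H|$, sending $0$ to $(C,\dots,C)$ and a general point to a tuple with nodal union. We put $\Mcal=M\times T$.
\item $T=\mathbb A^1$, and $\Scal$ is the deformation of $S$ to the normal bundle $T^*C$ of $C$. All $\Ccal_j$ are equal to $C\times\mathbb A^1$. We let $\Mcal$ be the relative moduli space of stable sheaves of multiplicity $n$ and Euler characteristic $s$ on the $n$-th thickening of $\Ccal_1$.
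\end{enumerate}
In both cases $\Mcal$ is projective over $T$. In case (B), its reduced fibers are those of $N$ for $\tau\neq0$ and of the Hitchin nilpotent cone $N'$ for $\tau=0$.

Given classes $\gamma_1,\dots,\gamma_\ell$ of ranks $n_j$, let $\Ycal\to T$ be the stack of filtered sheaves $0=F_0\subset\dots\subset F_\ell=\Ecal$ such that $G_j=F_j/F_{j-1}$ is a coherent sheaf on $\Ccal_j$ with $(\rk,\chi)=\gamma_j$. Let $\Ycal'$ be the analogous stack for $\Ecal'=\Ecal/F_1$. On the stack of pairs $(\Ecal',G_1)$, which is smooth over $\Ycal'$, we can locally represent $R\Hom(\Ecal',G_1)$ by vector bundles $V_0\to V_1\to V_2$. Then
\begin{equation}\label{zero}
\Ycal\ \text{is the zero locus of the tautological section of }V_2\text{ on }[V_1/V_0].
\end{equation}
This is the description used for cohomological Hall algebras in \cite{SS,KV}. At an extension class $\epsilon$, the cokernel of the derivative of this section is the quotient of $\Ext^2(\Ecal',G_1)$ by the obstructions to deforming $\epsilon$ along with $(\Ecal',G_1)$. These obstructions are Yoneda products with $\epsilon$.

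Over $0$ we can compute these groups on $C$. Let $K'=\ker(\theta|_{\Ecal'})$. The derived restriction of $\Ecal'$ to $C$ has cohomology sheaves $K'(-C)$ and $\Ecal'|_C$. Adjunction therefore gives
\begin{gather}
0\to\Ext^1_C(\Ecal'|_C,G_1)\to\Ext^1_S(\Ecal',G_1)\to\Hom_C(K'(-C),G_1)\to0,\label{ext1}\\
\Ext^2_S(\Ecal',G_1)\cong\Ext^1_C(K'(-C),G_1).\label{ext2}
\end{gather}
The image of $\epsilon$ in \eqref{ext1} is the map $\bar\theta\colon K'(-C)\to G_1$ induced by $\theta$. Under \eqref{ext2}, the product of $\epsilon$ with a class in $\Ext^1_C(G_1,G_1)$ becomes its composition with $\bar\theta$. The same holds for classes in $\Ext^1_C(\Ecal',\Ecal')$ when $\Ecal'$ is a sheaf on $C$.

Let $\Ycal^\circ\subset\Ycal_0$ be the open substack where all maps $G_{j+1}(-C)\to G_j$ are injective. There $F_j=\ker\theta^j$, also in families. So forgetting the filtration is a monomorphism on $\Ycal^\circ$.

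\begin{prop}\label{smooth}
Along $\Ycal^\circ$, the morphism $\Ycal\to T$ is smooth of relative dimension $h(\sum n_j)^2$. If $\Ycal^\circ$ is non-empty, then it is irreducible.
\end{prop}
\begin{proof}
For $\ell=1$ this is the corresponding statement for coherent sheaves on a curve. We proceed by induction. At a point of $\Ycal^\circ$ we have $K'=G_2$, and $\bar\theta$ is injective. Hence composition with $\bar\theta$ maps $\Ext^1_C(G_1,G_1)$ onto $\Ext^1_C(G_2(-C),G_1)$. By \eqref{zero} and \eqref{ext2}, the morphism $\Ycal\to\Ycal'$ is smooth at this point. Its relative dimension is
\[hn_1^2-\chi(\Ecal',G_1)=hn_1^2+2hn_1\textstyle\sum_{j>1}n_j.\]

To give a point in a fiber of $\Ycal^\circ\to\Ycal'^\circ$, one chooses a coherent sheaf $A=\coker\bar\theta$ of fixed class on $C$, then an extension $G_1$ of $A$ by $G_2(-C)$, and then a preimage of $\bar\theta$ in \eqref{ext1}. At each step the choices form an irreducible stack of constant dimension. The fiber is equidimensional, so it is irreducible. As $\Ycal^\circ\to\Ycal'^\circ$ is smooth, $\Ycal^\circ$ is irreducible too.
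\end{proof}

\begin{cor}
For $\lambda\in\Lambda$, the sheaves of type $\lambda$ form an irreducible subset of $N$ of dimension $d$. The closures $N_\lambda$ of these subsets are the irreducible components of $N$.
\end{cor}

We write $N'_\lambda$, $\lambda\in\Lambda'$, for the components of $N'$.

\subsection{Specialization to the nilpotent cone}
Suppose that $C_1\cup\dots\cup C_\ell$ is nodal. Then $\Hom$ and $\Ext^2$ vanish between vector bundles on different curves $C_j$. So the filtered sheaves with all $G_j$ locally free form an iterated vector bundle over a product of stacks of vector bundles. This stack is irreducible of dimension $hn^2$, and the filtration is determined by $\Ecal$. Hence $J_\lambda$ is either empty or irreducible of dimension $d$.

\begin{prop}\label{special}
Let $\lambda\in\Lambda$ in case {\rm(A)} and $\lambda\in\Lambda'$ in case {\rm(B)}. There is a subvariety $\Zcal\subset\Mcal$, flat over $T$, whose general fiber and special cycle are as follows:
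\begin{align*}
&{\rm(A)}&\Zcal_\tau&=J_\lambda,&[\Zcal_0]&=N_\lambda+\textstyle\sum_{\mu\succ\lambda}c_{\lambda\mu}N_\mu;\\
&{\rm(B)}&\Zcal_\tau&=N_\lambda,&[\Zcal_0]&=N'_\lambda+\textstyle\sum_{\mu\succ\lambda}c'_{\lambda\mu}N'_\mu.
\end{align*}
All coefficients are non-negative integers.
\end{prop}
\begin{proof}
Order $\lambda$ as in Section \ref{types}, and define $\Ycal$ by the classes \eqref{gamma}. Let $Y$ be the moduli space of the points of $\Ycal$ with $\Ecal$ stable. It is closed in a relative flag Quot scheme, so $Y\to\Mcal$ is proper. By Proposition \ref{smooth}, a unique component $Y_1$ of $Y$ contains the stable part of $\Ycal^\circ$, and $Y_1$ dominates $T$. Let $\Zcal$ be its image.

Over $0$ we have $F_j\subset\ker\theta^j$. So all sheaves in $\Zcal_0$ have type $\succeq\lambda$. The fiber of $Y$ over a sheaf of type $\lambda$ is a single reduced point, at which $Y\to T$ is smooth. Thus $Y\to\Mcal$ is a closed immersion near this point, and the component of type $\lambda$ has coefficient one in $[\Zcal_0]$.

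The $G_j$ are locally free on a dense open subset of $Y_1$. In case (B), the maps $G_{j+1}(-C)\to G_j$ are also injective on a dense open subset. For general $\tau$, these subsets are dense in $Y_{1,\tau}$. Hence the reduced $d$-dimensional scheme $\Zcal_\tau$ is contained in $J_\lambda$, respectively $N_\lambda$, and so equals it.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{degrees}

\subsection{A resolution of \texorpdfstring{$J_\lambda$}{J}}
We use a variant of the generalized parabolic bundles of \cite{Bh,NR}. Put $\chi_i=\xi_i+h\sum_{j\neq i}n_{ij}$. Let $\Xcal$ be the stack parametrizing
\begin{itemize}
\item a vector bundle $E_i$ on $C_i$ with $(\rk,\chi)=(n_i,\chi_i)$ for each $i$, and
\item a quotient $E_{i,p}\oplus E_{j,p}\to Q_p$ of dimension $n_{ij}$ for each of the $2h$ nodes $p\in C_i\cap C_j$ and all $i<j$.
\end{itemize}
It is smooth and irreducible of dimension $hn^2$. It carries the flat family of pure sheaves
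\[\Ecal=\ker\Big(\bigoplus_iE_i\to\bigoplus_pQ_p\Big)\]
with Mukai vector $v$. Let $\Xcal^{\rm st}$ be the locus where $\Ecal$ is stable, and let $X$ be its moduli space.

\begin{lem}\label{resolution}
The morphism $X\to M$ is proper and birational onto $J_\lambda$. The variety $J_\lambda$ does not depend on the order of the triples $(C_i,n_i,\xi_i)$, and its class does not depend on the curves.
\end{lem}
\begin{proof}
On a dense open substack, all maps $E_{i,p}\to Q_p$ are surjective. There $E_i$ is $\Ecal|_{C_i}$ modulo torsion, so $\Ecal$ determines the point of $\Xcal$. Moreover, the $j$-th quotient of the filtration $F_j=\Ecal\cap\bigoplus_{i\leq j}E_i$ is a vector bundle of Euler characteristic $\chi_j-2h\sum_{i>j}n_{ij}$, so it has class $\gamma_j$. Comparing dimensions, we see that $X$ is birational to $J_\lambda$, for any order.

The space $X$ is of finite type, and we check the valuative criterion. Let $\Ecal_R$ be a family of stable sheaves over a discrete valuation ring $R$ whose generic fiber comes from a point $(E_i,Q_p)$. Away from the nodes, $\Ecal_R$ is a vector bundle on $C_{i,R}$. Together with $E_i$ it defines a vector bundle on the complement of finitely many closed points in the regular surface $C_{i,R}$. This extends uniquely to a vector bundle $E_{i,R}$, and the map $\Ecal_R\to\bigoplus E_{i,R}$ extends as well. This map is injective on the special fiber by purity, so its cokernel is flat over $R$. The cokernel is killed by the ideal of the nodes, because its generic fiber is. This gives the unique extension of $(E_i,Q_p)$.

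The same argument works when the curves vary. So $X$ forms a smooth proper family over the connected space of tuples with nodal union, and the class $[J_\lambda]$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(i)]
Combine Proposition \ref{special}(A) with Lemma \ref{resolution}.
\end{proof}

From now on, $k$ runs through the positive multiples of $2hn$.

\begin{lem}\label{sections}
If $J_\lambda\neq\emptyset$, then $\vol(J_\lambda)=\lim_kk^{-d}\,h^0(\Xcal,\Lcal^k)$.
\end{lem}
\begin{proof}
On $X$, the bundle $\Lcal$ is the pullback of an ample bundle under a proper birational morphism. So the formula holds with $\Xcal^{\rm st}$ in place of $\Xcal$. It remains to show that every section of $\Lcal^k$ on $\Xcal^{\rm st}$ extends to each quasi-compact open substack $\Xcal'\supset\Xcal^{\rm st}$. Lemma \ref{git} gives sections on $\Xcal'$ without common zero on the proper space $X$. The section ring of $\Lcal^{2hn}$ on $X$ is integral over the subring that they generate. Since $\Xcal'$ is normal and irreducible, the claim follows.
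\end{proof}

\subsection{Degree of \texorpdfstring{$J_\lambda$}{J}}
We recall the Verlinde formula. Consider the stack of vector bundles $E$ of rank $r$ and Euler characteristic $\chi$ on a smooth curve of genus $g$. Attach to finitely many points $p$ dominant weights $\nu_p$ of $\GL_r$ with $\nu_{p,1}-\nu_{p,r}\leq k$. The bundle $(\det R\Gamma(E))^{-k}\otimes\bigotimes_pS_{\nu_p}E_p$ has no sections unless $\sum|\nu_p|=k\chi$. In that case its space of sections has dimension
\begin{equation}\label{verlinde}
\frac{(-1)^{(r-1)\chi}}{r!}\,k^g(k+r)^{(r-1)h}\sum_z\frac{\det(z)^\chi}{|\Delta(z)|^{2h}}\tr\Big(z\,\Big|\,\bigotimes_pS_{\nu_p}\C^r\Big).
\end{equation}
Here $\Delta$ is the Vandermonde determinant, and $z$ runs through the diagonal matrices whose entries are pairwise distinct $(k+r)$-th roots of unity, the first being $1$. For $\chi=0$ this is the formula for $\SL_r$ \cite{Be,LS} multiplied by $(k/r)^g$, as in \cite{DT}. A Hecke modification lowers $\chi$ by one and amounts to inserting $S^k\C^r$, whose character at $z$ is $(-1)^{r-1}\det(z)^{-1}$. This gives the other values of $\chi$. See also \cite{SZ}.

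\begin{proof}[Proof of Theorem \ref{Thm1}(ii)]
As in \cite{Wi}, we extract the volume from the Verlinde formula.

\emph{Step 1: the space of sections.} On $\Xcal$ we have
\[\Lcal=\bigotimes_i\Big((\det R\Gamma(E_i))^{-1}\otimes\bigotimes_{y\in C_i\cap C'}(\det E_{i,y})^{s/2hn}\Big)\otimes\bigotimes_p\det Q_p.\]
Let $a=n_{ij}$. By the Borel--Weil theorem, the direct image of $(\det Q_p)^k$ along the Grassmannian is
\[S_{(k^a)}(E_{i,p}\oplus E_{j,p})=\bigoplus_{\nu\subset(k^a)}S_\nu E_{i,p}\otimes S_{\nu^c}E_{j,p},\]
where $\nu^c$ is the complement of $\nu$ in the rectangle. Formula \eqref{verlinde} applies to each summand. Consider the representation
\[R_k=\bigotimes_i(\det\C^{n_i})^{ks/n}\otimes\bigotimes_{i<j}S_{(k^{n_{ij}})}(\C^{n_i}\oplus\C^{n_j})^{\otimes2h}\]
of $\prod\GL_{n_i}$. Let $R_k^0$ be the subspace on which the center of $\GL_{n_i}$ acts with weight $k\chi_i$ for every $i$. Then
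\begin{equation}\label{h0}
h^0(\Xcal,\Lcal^k)=\sum_{z_1,\dots,z_\ell}\tr(z\,|\,R_k^0)\prod_i\frac{(-1)^{(n_i-1)\chi_i}k^g(k+n_i)^{(n_i-1)h}\det(z_i)^{\chi_i}}{n_i!\,|\Delta(z_i)|^{2h}}.
\end{equation}
Write the entries of $z_i$ as $z_\alpha=\ee(w_\alpha/(k+n_i))$, with $\alpha\in\mathsf B_i$ and $-\frac{k+n_i}2<w_\alpha\leq\frac{k+n_i}2$.

\emph{Step 2: the limit can be taken term by term.} Put $\delta=2h\sum_{i<j}n_in_j$. By Weyl's formula, $S_\nu\C^{n_i}\otimes S_{\nu^c}\C^{n_j}$ has dimension $O(k^{n_in_j-n_{ij}})$, and $\nu$ has at most $n_{ij}$ parts. Choose a spanning tree of the dual graph of $\bigcup C_i$. The weight conditions determine $|\nu|$ at its $\ell-1$ nodes from the values at the other nodes. Hence $\dim R_k^0=O(k^{\delta-\ell+1})$.

Furthermore, $|\Delta(z_i)|\geq c\,k^{-n_i(n_i-1)/2}\prod|w_\alpha|$ for some $c>0$, where the product is over the non-zero entries of $w$ in $\mathsf B_i$. We have
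\[\sum_i\big(g+(n_i-1)h+n_i(n_i-1)h\big)+\delta-\ell+1=d.\]
So the term of \eqref{h0} indexed by $w$, divided by $k^d$, is $O(\prod_{w_\alpha\neq0}|w_\alpha|^{-2h})$ uniformly in $k$. This bound is summable.

\emph{Step 3: the limit for fixed $w$.} Put $t_\ell=0$ and $y_\alpha=z_\alpha\ee(t_i/k)$ for $\alpha\in\mathsf B_i$. The total central weight of $R_k$ is $k\sum\chi_i$, so
\begin{equation}\label{fourier}
\tr(z\,|\,R_k^0)=k^{1-\ell}\int_{[-k/2,k/2]^{\ell-1}}\tr(y\,|\,R_k)\,\ee\Big(-\sum_i\chi_it_i\Big)\,dt.
\end{equation}
Fix $i<j$, and let $a\leq a'$ be the numbers $n_i,n_j$ in increasing order. The character of $S_{(k^a)}(\C^{n_i}\oplus\C^{n_j})$ at $y$ is
\begin{equation}\label{weyl}
\sum_{\mathsf A}\ \prod_{\alpha\in\mathsf A}y_\alpha^k\prod_{\alpha\in\mathsf A,\ \beta\notin\mathsf A}(1-y_\beta/y_\alpha)^{-1},
\end{equation}
where all indices lie in $\mathsf B_i\cup\mathsf B_j$ and $|\mathsf A|=a$. It is $O(k^{aa'})$, being bounded by the dimension. Each term has $aa'$ denominators, and at least one of them involves both blocks. So for $j=\ell$ the character is $O(k^{aa'}/(1+|t_i|))$, with a constant depending on $w$. As $2h\geq2$, dominated convergence applies to the integral in \eqref{fourier} divided by $k^\delta$.

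Put $u_\alpha=2\pi\sqrt{-1}\,x_\alpha$. For almost all $t$, the quotient of \eqref{weyl} by $k^{aa'}$ tends to
\[\sum_{\mathsf A}\frac{\prod_{\alpha\in\mathsf A}e^{u_\alpha}}{\prod_{\alpha\in\mathsf A,\,\beta\notin\mathsf A}(u_\alpha-u_\beta)}
=\pm\frac{\det\big(e^{u_\alpha},\dots,e^{u_\alpha}u_\alpha^{a-1},1,\dots,u_\alpha^{a'-1}\big)_\alpha}{\Delta(u)},\]
the equality being Laplace expansion. Now $e^{u_\alpha}$ equals $\ee(t_i)$ on $\mathsf B_i$ and $\ee(t_j)$ on $\mathsf B_j$. Since $a\leq a'$, we can subtract multiples of the last $a'$ columns from the first $a$ columns so that these vanish on the block of size $a'$. The matrix is then block triangular, and the limit equals
\[\pm\frac{(\ee(t_i)-\ee(t_j))^a}{\prod_{\alpha\in\mathsf B_i,\,\beta\in\mathsf B_j}(u_\alpha-u_\beta)}.\]
The $2h$-th power of this expression is
\[(-1)^{ha(a'+1)}\,\ee\big(ha(t_i+t_j)\big)\,\frac{(2\sin\pi(t_i-t_j))^{2ha}}{\prod_{\alpha\in\mathsf B_i,\,\beta\in\mathsf B_j}(2\pi(x_\alpha-x_\beta))^{2h}}.\]

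It remains to collect the factors. The characters of the determinants in $R_k$ tend to $\ee(\frac sn\sum x_\alpha)$, and $\det(z_i)^{\chi_i}$ tends to $1$. The factors $|\Delta(z_i)|^{-2h}$ supply the denominators with $\alpha,\beta$ in the same block. The factors $\ee(ha(t_i+t_j))$ turn $\chi_i$ into $\xi_i$ in \eqref{fourier}. Replacing $\chi_i$ by $\xi_i$ in the sign of \eqref{h0} produces $(-1)^{ha(a+a')}$ for each pair $i<j$. This cancels $(-1)^{ha(a'+1)}$, because $a(a+1)$ is even. Lemma \ref{sections} now gives the formula.
\end{proof}

\subsection{The components with \texorpdfstring{$\theta^2=0$}{square zero}}
Let $A$ be a general coherent sheaf of given class on $C$. It is a very stable vector bundle \cite[Proposition 3.5]{La} or a torsion sheaf with reduced support. In both cases it has no non-zero nilpotent Higgs field. For any exact sequence $0\to A'\to A\to A''\to0$ we therefore have
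\begin{equation}\label{unobs}
\Ext^1_C(A',A'')=\Hom_C(A'',A'\otimes\omega_C)^\vee=0.
\end{equation}
So the Quot schemes of $A$ are smooth of the expected dimension.

\begin{proof}[Proof of Theorem \ref{Thm1}(iii)]
We use family (A) with $\ell=2$ and put the vector $(a,\xi)$ first, which Lemma \ref{resolution} allows. Thus $\gamma_1=(a,\xi-ha)$. Let $\rho\colon Y\to M\times T$ be the proper morphism that forgets the filtration, defined as in the proof of Proposition \ref{special}. By \eqref{zero}, the fibers $Y_\tau$ carry virtual classes of dimension $d$ that are compatible with specialization. Hence $\rho_*[Y_\tau]^{\rm vir}\in H_{2d}(M,\Q)$ is independent of $\tau$. The obstruction space is
\[\Ob=\coker\big(\Ext^1_{C_1}(G_1,G_1)\oplus\Ext^1_{C_2}(G_2,G_2)\to\Ext^2_S(G_2,G_1)\big),\]
and the tangent space of $Y_\tau$ has dimension $d+\dim\Ob$.

Let $\tau$ be general, and let $\sigma_2$ be the equation of $C_2$. A sheaf $\Ecal\in\rho(Y_\tau)$ is a pure sheaf on $C_1\cup C_2$. So it is an extension of a bundle $K_2$ of rank $n-a$ on $C_2$ by a bundle $K_1$ of rank $a$ on $C_1$. For fixed degrees, such extensions form an irreducible family of dimension $d$. The general point of a $d$-dimensional component of $\rho(Y_\tau)$ is therefore a general extension. Its class in
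\[\Ext^1_S(K_2,K_1)=\Hom\big(K_2(-C_2),K_1|_{C_1\cap C_2}\big)\]
is a surjection, because $a\leq n-a$. This means that $\sigma_2\Ecal=K_1$. Every point of $Y_\tau$ over $\Ecal$ satisfies $\sigma_2\Ecal\subset F_1\subset K_1$. So $F_1=K_1$, and $\Ob=0$ at this point. We conclude that $\rho_*[Y_\tau]^{\rm vir}=[J_{a,\xi}]$.

Now let $\tau=0$. We have $\theta^2=0$ on $\rho(Y_0)$, so $\rho_*[Y_0]^{\rm vir}$ is a combination of the $N_{b,\eta}$. Let $\Ecal\in N_{b,\eta}$ be general. By \eqref{gamma}, the image of $\theta$ has $(\rk,\chi)=(b,\eta-hb)$, and $A=\ker\theta/\im\theta$ has $(\rk,\chi)=(n-2b,s-2\eta)$. The proof of Proposition \ref{smooth} shows that $A$ is general. The points of $Y_0$ over $\Ecal$ are the subsheaves $F_1$ of class $\gamma_1$ with $\im\theta\subset F_1\subset\ker\theta$. They form the Quot scheme $Q$ of subsheaves $A'\subset A$ of rank $a-b$ and degree $\xi-\eta$.

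At such a point, $\bar\theta\colon G_2(-C)\to G_1$ has kernel $A''(-C)$ and cokernel $A'$, where $A''=A/A'$. We use \eqref{ext2}, the right exactness of $\Ext^1_C$, the isomorphism $\Ocal_C(C)\cong\omega_C$ and Serre duality. They give
\[\Ob=\Ext^1_C(A''(-C),A')=\Hom_C(A',A'')^\vee.\]
These identifications hold in families, so $\Ob|_Q=\Omega_Q$.

Over a dense open subset of $N_{b,\eta}$, the scheme $Y_0$ contains the relative Quot scheme, which is smooth of dimension $d+\dim Q$ by \eqref{unobs}. The tangent spaces of $Y_0$ have this same dimension. Thus $Y_0$ is smooth there and equal to the relative Quot scheme, and its virtual class is $c_{\rm top}(\Ob)\cap[Y_0]$. The coefficient of $N_{b,\eta}$ is therefore $\int_Qc_{\rm top}(\Omega_Q)$.
\end{proof}

The numbers $q$ can be computed by torus localization, as in \cite{MO}. We need two cases.

\begin{lem}\label{quot}
We have $q(0,m;0,e)=\binom me$, and $q(r,\chi;1,e)=r^g\binom{2h}{\chi-re+h}$ for $r\geq1$.
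\end{lem}
\begin{proof}
The first formula counts subsets of $m$ points. For the second, put $m=\chi-re$ and let $\vartheta$ be the theta class of $\Pic^e(C)$. The complex $R\Gamma(A\otimes L^{-1})$, $L\in\Pic^e(C)$, has Chern character $m-r\vartheta$. Represent it by vector bundles $V_0\to V_1$. Then $Q$ is the transverse zero locus of a section of $V_1(1)$ on the bundle of lines in $V_0$, and $\dim Q=m+h$. With $\zeta=c_1(\Ocal(1))$, we get
\[c(T_Q)=(1+\zeta)^me^{-r\vartheta/(1+\zeta)},\qquad\int_Q\zeta^i\vartheta^j=\int_{\Pic^e(C)}\vartheta^j\operatorname{Res}_{\zeta=0}\zeta^{i-m}e^{r\vartheta/\zeta}\,d\zeta.\]
Hence
\[\int_Qc(T_Q)=r^g\operatorname{Res}_{\zeta=0}\frac{(1+\zeta)^{m-g}}{\zeta^{m+g}}\,d\zeta=(-1)^{m+h}r^g\binom{2h}{m+h}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{ranktwo}
Let $n=2$, so that $s$ is odd. For a sheaf $\Ecal$ of type $(1,\eta)$, the torsion of $\Ecal|_C$ is $\ker\theta/\im\theta$, of odd length $m=s-2\eta$. Every proper saturated subsheaf of $\Ecal$ is contained in the line bundle $\ker\theta$, and $\chi(\ker\theta)=\frac{s+m}2-h$. So $\Ecal$ is stable if and only if $m<2h$. Such sheaves exist by \eqref{ext1}. This gives the components $N_1,\dots,N_{g-1}$, with $m=m_k$.

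For $\lambda=\{(2,s)\}$, Theorem \ref{Thm1}(i) and (ii) give
\[\vol(N_0)=\sum_{w\geq1}\frac{(-1)^{w+1}}{(2\pi w)^{2h}}=2^{1-2g}b_g.\]

For $x\in\frac12+\Z$ with $|x|<h$, let $J_x$ be the variety attached to $(1,\frac s2+x)$ on $C_1$ and $(1,\frac s2-x)$ on $C_2$. By Lemma \ref{resolution} we have $[J_x]=[J_{-x}]$. Put $y=z^{1/2}+z^{-1/2}$. Theorem \ref{Thm1}(iii) and Lemma \ref{quot} give
\[\sum_x[J_x]z^x=\sum_{k=1}^{g-1}[N_k]\,y^{m_k}+2^g[N_0]\sum_x\binom{2h}{h-2x}z^x.\]
The last sum is the odd part in $z^{1/2}$ of $(z^{1/4}+z^{-1/4})^{2h}=(2+y)^h$. Hence
\begin{equation}\label{generating}
\sum_x[J_x]z^x=\sum_{k=1}^{g-1}\Big([N_k]+2^{2g-1-m_k}\binom h{m_k}[N_0]\Big)y^{m_k}.
\end{equation}

On the other hand, put $r=2h-1$. By Theorem \ref{Thm1}(ii), $\vol(J_x)$ is a value of the cardinal B-spline,
\[\vol(J_x)=\int_\R\Big(\frac{\sin\pi t}{\pi t}\Big)^{2h}\ee(-xt)\,dt=\frac1{r!}\sum_i(-1)^i\binom{r+1}i\max(x+h-i,0)^r,\]
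and the right-hand side vanishes for $|x|>h$. We use Petersen's identity for the Eulerian polynomial of type B \cite[\S4]{Pe},
\[(1-z)^{r+1}\sum_{j\geq0}(2j+1)^rz^j=\sum_j\pk(r,j)(4z)^j(1+z)^{r-2j}.\]
Since $m_k=r-2(k-1)$, it follows that
\begin{equation}\label{spline}
\sum_x\vol(J_x)z^x=\frac{z^{-r/2}(1-z)^{r+1}}{2^r\,r!}\sum_{j\geq0}(2j+1)^rz^j=\sum_{k=1}^{g-1}\frac{\pk(r,k-1)}{r!}\Big(\frac y2\Big)^{m_k}.
\end{equation}
Comparing the coefficients of $y^{m_k}$ in \eqref{generating} and \eqref{spline} gives the formula for $\vol(N_k)$.

The $J_x$ are distinct components of $f^{-1}(C_1+C_2)$, and $\sum_x\vol(J_x)=1$ by \eqref{spline} at $z=1$. As $\Theta$ is ample on this fiber, we get $[F]=\sum_x[J_x]$. Setting $z=1$ in \eqref{generating} yields
\[ [F]=2^{3g-3}[N_0]+\sum_k2^{m_k}[N_k].\]
The classes of the components are linearly independent by Theorem \ref{Thm3}, whose proof below does not use this section. So the coefficients are the multiplicities.\qed

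\begin{rem}
The arguments of Sections \ref{degrees} and \ref{ranktwo} also apply to $T^*C$. One takes for the $C_i$ the graphs of general one-forms and for $C'$ a union of $2h$ cotangent fibers. Hence Theorems \ref{Thm1} and \ref{Thm2} hold for the Hitchin system as well, with volumes taken with respect to $\Theta$.
\end{rem}

\section{Proof of Theorem \ref{Thm3}}\label{classes}
Let $M'$ be the moduli space of stable Higgs bundles on $C$ of rank $n$ and Euler characteristic $s$. It retracts onto $N'$, so the components $N'_\lambda$ form a basis of $H_{2d}(M',\Q)$.

In family (B), replace $C'$ by the strict transform of $C'\times\mathbb A^1$. Its special fiber is the union of the cotangent fibers over $C\cap C'$. This defines $\Theta$ and $\kappa$ on $\Mcal$ and on $M'$; compare \cite{CMS}. If $E$ is the universal bundle on $M'\times C$, then $\Vcal=\bigoplus_{p\in C\cap C'}E_p$ on $M'$. Thus $\kappa=2h\ch(E_p)\exp(-c_1(E_p)/n)$ there.

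The link between the middle cohomology and the pure cohomology used in the next lemma is due to Hausel and Rodriguez-Villegas \cite{HRV}. It can also be obtained from Mellit's curious hard Lefschetz theorem \cite{Me}.

\begin{lem}\label{span}
The space $H^{2d}(M',\Q)$ is spanned by monomials in $\Theta$ and the components of $\kappa$.
\end{lem}
\begin{proof}
Let $W$ be the weight filtration on $H^*(M',\Q)$ coming from the twisted character variety. Let $P$ be the perverse filtration of the Hitchin map, indexed from $0$ to $2d$. We use three results.
\begin{enumerate}[\rm (a)]
\item Twist $\ch(E)$ so that its first component lies in $H^1(M')\otimes H^1(C)$. Its K\"unneth components generate the ring $H^*(M',\Q)$ \cite{Ma}.
\item The K\"unneth components of the twisted $\ch_k(E)$ have Hodge type $(k,k)$ on the character variety \cite{Sh}.
\item We have $P_k=W_{2k}$ \cite{MS,HMMS}.
\end{enumerate}
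The generators in (b) have degrees $2k$, $2k-1$ and $2k-2$, and the one of degree $2k$ is $\kappa_k/2h$. So $W_{j-1}H^j=0$, and $W_jH^j$ is spanned by monomials in the $\kappa_k$. In particular, $\Gr^P_kH^{2d}=0$ for $k<d$. The class $\Theta$ is relatively ample for the Hitchin map, so for $i\geq0$ the relative hard Lefschetz theorem gives
\[\Theta^i\colon W_{2d-2i}H^{2d-2i}=\Gr^P_{d-i}H^{2d-2i}\xrightarrow{\ \sim\ }\Gr^P_{d+i}H^{2d}.\]
The lemma follows.
\end{proof}

\begin{lem}\label{bozec}
We have $\Lambda\subset\Lambda'$.
\end{lem}
\begin{proof}
Call a subsheaf canonical if it is obtained from the kernels and images of the powers of $\theta$ by sums and intersections. These subsheaves form a distributive lattice, and
\[\ker\theta^i\cap\im\theta^j\cong(\ker\theta^{i+j}/\ker\theta^j)(-jC).\]
So their multiplicities and Euler characteristics depend only on the type, by the same formulae on $S$ and on $T^*C$. If $\lambda\in\Lambda$, then no canonical subsheaf of a sheaf of type $\lambda$ is destabilizing. By \cite[Theorem 3.1]{Bo}, this numerical condition implies that there is a semistable Higgs bundle of type $\lambda$. It is stable because $n$ and $s$ are coprime.
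\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Suppose that $\sum a_\lambda[N_\lambda]=0$ in $H^{2d}(M,\Q)$. By Lemma \ref{bozec}, Proposition \ref{special}(B) applies to each $\lambda\in\Lambda$. So the cycle $\sum a_\lambda N_\lambda$ specializes to
\[Z'=\sum_\lambda a_\lambda\Big(N'_\lambda+\sum_{\mu\succ\lambda}c'_{\lambda\mu}N'_\mu\Big).\]
The classes $\Theta$ and $\kappa$ are defined on all of $\Mcal$. Hence every monomial in them has integral zero over $Z'$, and Lemma \ref{span} shows that $Z'=0$ as a cycle. If some $a_\lambda$ were non-zero, we could take a minimal such $\lambda$, and $a_\lambda$ would be the coefficient of $N'_\lambda$ in $Z'$. Thus all $a_\lambda$ vanish.

By Theorem \ref{Thm1}(i), the classes $[J_\lambda]$ span the same space as the $[N_\lambda]$. For general curves $C_i$, the variety $J_\lambda$ lies in a fiber different from $N$. So $[J_\lambda]\cdot[N_\mu]=0$ for all $\lambda$ and $\mu$, and the span is totally isotropic.

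By Lemma \ref{H2}, the class $\beta_\lambda=[N_\lambda]-\vol(N_\lambda)[F]$ is orthogonal to $x^d$ for all $x\in H^2(M,\Q)$, and these powers span $S^dH^2(M,\Q)$. Finally, $\sum a_\lambda\beta_\lambda=0$ holds if and only if $\sum a_\lambda[N_\lambda]$ is a multiple of $[F]=\sum\mult_N(N_\lambda)[N_\lambda]$. By linear independence, this means that the $a_\lambda$ are proportional to the multiplicities.
\end{proof}

\end{document}
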